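\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Selberg's central limit theorem without mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
The purpose of this note is to give a short proof of Selberg's theorem \cite{Selberg1, Selberg2} that
the values of $\log|\zeta(\tfrac12+it)|$ obey a Gaussian law. The simplest earlier proof that we know, due
to Radziwi\l\l\ and Soundararajan \cite{RS}, rests on a mollified second moment of $\zeta(s)$. Ours needs
no mollifier, no moment of $\zeta(s)$, and no information about its zeros. The arithmetic inputs are the Euler
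product, the functional equation, the trivial bound for $\zeta(s)$, and Mertens's estimates for sums over primes.

\begin{theorem}\label{mainthm}
For every fixed real number $V$ we have, as $T\to\infty$,
$$
\frac1T\operatorname{meas}\Big\{T\le t\le 2T:\ \log|\zeta(\tfrac12+it)|\ge V\sqrt{\tfrac12\log\log T}\Big\}
\sim\frac1{\sqrt{2\pi}}\int_V^\infty e^{-x^2/2}\,dx.
$$
\end{theorem}

The proof has three steps. Throughout, $T$ is large, $L=\log T$, and implied constants are absolute unless
we indicate otherwise. Put
$$
\cP(s)=\sum_{2\le n\le T}\frac{\Lambda(n)}{n^s\log n},\qquad F(s)=\zeta(s)e^{-\cP(s)},
$$
and
$$
u(t)=\log|F(\tfrac12+it)|=\log|\zeta(\tfrac12+it)|-\re\cP(\tfrac12+it).
$$
We aim to show that $u$ is bounded on average. It is convenient to average against the Cauchy distribution
of scale $T$, so we write
$$
\E h=\frac1\pi\int_{-\infty}^\infty h(t)\,\frac{T\,dt}{T^2+t^2},\qquad \|h\|=(\E|h|^2)^{1/2},
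$$
and let $\Prob$ be the corresponding probability measure. Its density is at least $1/(5\pi T)$ on $[T,2T]$, whence
\begin{equation}\label{1.1}
\frac1T\int_T^{2T}|h(t)|\,dt\le5\pi\,\E|h|.
\end{equation}

The first step, a consequence of the maximum principle, frees us from having to study the small values of $\zeta(s)$.

\begin{proposition}\label{Prop1}
The function $u$ is integrable with respect to $\Prob$, and $\E u\ge-1$.
\end{proposition}

The second step is the heart of the matter.

\begin{proposition}\label{Prop2}
Uniformly for $a\ge2$ we have
$$
\Prob(u\ge a)\ll\frac{\log a}{a^2}.
$$
\end{proposition}

The idea is as follows. The Dirichlet series of $F(s)-1$ has no terms with $n\le T$, so large values of
$\log|F|$ drop by $\delta L$ when we move a distance $\delta$ to the right of the critical line. By the
functional equation, coming back to the line costs only $\frac12\delta L$. The round trip therefore lowers the
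large values of $u$. But it merely replaces a function by a local average, which hardly changes its mean,
and so large values must be rare.

The last step is standard.

\begin{proposition}\label{Prop3}
Let $t$ be uniformly distributed in $[T,2T]$. As $T\to\infty$, the quantity
$\re\cP(\tfrac12+it)/\sqrt{\frac12\log L}$ converges in distribution to a standard Gaussian.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $u^+=\max(u,0)$. Proposition \ref{Prop2} gives
$\E u^+\le2+\int_2^\infty\Prob(u\ge a)\,da\ll1$, and then Proposition \ref{Prop1} gives
$\E|u|=2\,\E u^+-\E u\ll1$. By \eqref{1.1},
\begin{equation}\label{1.2}
\frac1T\int_T^{2T}\Big|\log|\zeta(\tfrac12+it)|-\re\cP(\tfrac12+it)\Big|\,dt\ll1.
\end{equation}
Thus $u(t)/\sqrt{\log L}$ tends to zero in probability for $t$ uniform in $[T,2T]$, and the theorem follows
from Proposition \ref{Prop3}.
\end{proof}

The next three sections prove the propositions. Section 5 explains how the argument is related to earlier work,
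and in particular what it owes to Heath-Brown \cite{HB}.

\section{Proof of Proposition \ref{Prop1}}

\noindent
For a function $h$ on $\mathbb R$ and a point $s=\frac12+\delta+it$ with $\delta>0$, denote the Poisson integral of $h$ by
$$
\widetilde h(s)=\frac1\pi\int_{-\infty}^\infty h(y)\,\frac{\delta\,dy}{\delta^2+(t-y)^2}.
$$
In particular $\E h=\widetilde h(\frac12+T)$. We recall a classical inequality, together with its proof. Note that
the implied constant in the hypothesis plays no part in the conclusion.

\begin{lemma}\label{lemma1}
Let $f\not\equiv0$ be holomorphic in the half-plane $\re s\ge\frac12$, with $f(s)=O_f(|s|)$ there, and put
$h(y)=\log|f(\frac12+iy)|$. Then $h(y)/(1+y^2)$ is integrable, and $\log|f(s)|\le\widetilde h(s)$ for $\re s>\frac12$.
\end{lemma}

\begin{proof}
The function $h_M=\max(h,-M)$ is continuous and grows at most logarithmically. Hence $\widetilde{h_M}$ is harmonic,
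is at least $-M$, and has boundary values $h_M$. For $\epsilon>0$ the subharmonic function
$\log|f(s)|-\widetilde{h_M}(s)-\epsilon\re\sqrt s$ is at most $0$ on the critical line and tends to $-\infty$ as
$|s|\to\infty$. By the maximum principle it is at most $0$ throughout the half-plane. Let $\epsilon\to0$, and then
let $M\to\infty$ using monotone convergence. This proves the inequality, and taking $s$ with $f(s)\ne0$ gives the integrability.
\end{proof}

To remove the pole of $\zeta(s)$ we use the factor $B(s)=(s-1)/s$, which has modulus $1$ on the critical line and at most
$1$ to its right. Write $\sigma=\re s$. The formula $\zeta(s)=\frac s{s-1}-s\int_1^\infty\{x\}x^{-s-1}dx$ gives the trivial bound
\begin{equation}\label{2.1}
|B(s)\zeta(s)|\le1+2|s|\qquad(\sigma\ge\tfrac12).
\end{equation}
Since $\cP(s)=O_T(1)$, it follows that $B(s)F(s)=O_T(|s|)$ for $\sigma\ge\frac12$. For $\sigma\ge2$ the Euler product gives
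$$
|\log\zeta(s)-\cP(s)|\le\sum_{n>T}n^{-\sigma}\le T^{2-\sigma}\sum_{n>T}n^{-2}\ll T^{1-\sigma},
$$
and therefore
\begin{equation}\label{2.2}
F(s)-1\ll T^{1-\sigma}\qquad(\sigma\ge2).
\end{equation}
Now Lemma \ref{lemma1}, applied to $BF$ at the point $\frac12+T$, shows that $u$ is integrable and that
$$
\E u\ge\log|B(\tfrac12+T)F(\tfrac12+T)|=O(1/T).
$$
This proves Proposition \ref{Prop1}.

\section{Proof of Proposition \ref{Prop2}}

\noindent
For the Cauchy distribution, the mean value theorem for Dirichlet polynomials is immediate. If $m,n\le T$ then
$\E(m/n)^{it}=e^{-T|\log(m/n)|}\le e^{-|m-n|}$, and so for any complex numbers $c_n$
\begin{equation}\label{3.1}
\Big\|\sum_{n\le T}c_nn^{-it}\Big\|^2\le\sum_{m,n\le T}\frac{|c_m|^2+|c_n|^2}2\,e^{-|m-n|}\ll\sum_{n\le T}|c_n|^2.
\end{equation}
We shall combine this with Mertens's estimates $\sum_{p\le x}1/p=\log\log x+O(1)$ and $\sum_{p\le x}(\log p)/p\ll\log x$.
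In each application, the squares and higher powers of primes contribute $O(1)$ to the right side of \eqref{3.1}.

Let us first dispose of large $a$. Put $\lambda(t)=\log(2+|t|/T)$, so that $\|\lambda\|\ll1$ and
$\log(2+|t|)\le L+\lambda(t)$. By \eqref{2.1} and \eqref{3.1},
\begin{equation}\label{3.2}
u\le L+Q,\quad\text{where}\quad Q(t)=\log2+\lambda(t)+|\cP(\tfrac12+it)|\quad\text{and}\quad\|Q\|^2\ll\log L.
\end{equation}
For $a\ge2L$ the proposition follows from Chebyshev's inequality for $Q$. For $L/4<a<2L$ it follows from the case $a=L/4$.
So from now on we suppose that $2\le a\le L/4$, and we set
$$
r=a/L\le\tfrac14,\qquad w(t)=\max(u(t),a).
$$
By \eqref{3.2} we have $\E w\ll L$. Our first lemma records the gain from moving to the right.

\begin{lemma}\label{lemma2}
If $s=\frac12+\delta+it$ with $0<\delta\le r$, then
$$
\log|F(s)|\le\widetilde w(s)-\delta L+\log7.
$$
\end{lemma}

\begin{proof}
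Consider
$$
f(s)=B(s)\,(F(s)-1)\,T^{s-1/2}.
$$
This is holomorphic for $\sigma\ge\frac12$, with $f(1)\neq0$. It is $O_T(|s|)$ there, by \eqref{2.1} when $\sigma\le2$ and
by \eqref{2.2} when $\sigma\ge2$. On the critical line $|f|\le e^u+1\le2e^w$, so Lemma \ref{lemma1} gives
$|f(s)|\le2e^{\widetilde w(s)}$. Since $|B(s)|\ge\frac13$ for $0<\delta\le\frac14$, we obtain
$$
|F(s)|\le1+6e^{\widetilde w(s)-\delta L}\le7e^{\widetilde w(s)-\delta L},
$$
the last step because $\widetilde w(s)\ge a\ge\delta L$.
\end{proof}

The second lemma records the cost of coming back. Denote the average over the right half of the circle $|z|=r$ by
$$
\langle\phi(z)\rangle=\frac1\pi\int_{-\pi/2}^{\pi/2}\phi(re^{i\theta})\,d\theta,
\qquad\text{so that}\qquad\langle\re z\rangle=\frac{2r}\pi=\frac{2a}{\pi L}.
$$

\begin{lemma}\label{lemma3}
There is a function $R\ge0$ with $\|R\|^2\ll\log a$ such that, for all real $t$,
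$$
u(t)\le\big\langle\log|F(\tfrac12+it+z)|\big\rangle+\frac a\pi+R(t).
$$
\end{lemma}

\begin{proof}
By Jensen's formula, $\log|\zeta(\frac12+it)|$ is at most the average of $\log|\zeta|$ over the circle with centre
$\frac12+it$ and radius $r$. The functional equation and Stirling's formula give
$$
|\zeta(\tfrac12-\delta+iy)|\ll(2+|y|)^\delta\,|\zeta(\tfrac12+\delta+iy)|\qquad(0\le\delta\le\tfrac14,\ y\in\mathbb R).
$$
Use this to reflect the left half of the circle onto the right half. Only half of the circle is moved, so
$$
\log|\zeta(\tfrac12+it)|\le\big\langle\log|\zeta(\tfrac12+it+z)|\big\rangle+\tfrac12\langle\re z\rangle\log(2+|t|)+C
$$
for an absolute constant $C>0$. The middle term on the right is at most $a/\pi+\lambda(t)$. Subtracting
$\re\cP(\frac12+it)$ from both sides, we obtain the stated inequality with
$$
R(t)=\langle|D_z(t)|\rangle+\lambda(t)+C,\qquad D_z(t)=\cP(\tfrac12+it+z)-\cP(\tfrac12+it).
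$$
For $z$ on the half circle we have $|n^{-z}-1|\le\min(2,r\log n)$, so \eqref{3.1} yields
$$
\|D_z\|^2\ll1+\sum_{p\le e^{1/r}}\frac{r\log p}p+\sum_{e^{1/r}<p\le T}\frac1p\ll1+\log(rL)\ll\log a.
$$
The bound for $\|R\|$ follows by Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop2}]
Put $w^*(t)=\langle\widetilde w(\frac12+it+z)\rangle$. Insert Lemma \ref{lemma2} into Lemma \ref{lemma3}, and absorb
$\log7$ into $R$. The gain is $\langle\re z\rangle L=2a/\pi$ and the cost is $a/\pi$, so
$$
u\le w^*-\frac a\pi+R.
$$
Let $A$ be the set where $u\ge a$. On $A$ we have $w=u$, and outside $A$ we have $w=a\le w^*$. Hence, everywhere,
\begin{equation}\label{3.3}
\Big(\frac a\pi-R\Big)\mathbf 1_A\le w^*-w.
\end{equation}

The mean of the right side is at most $O(L/T)$. Indeed, the convolution of the Poisson kernels with parameters $T$ and $\re z$
is the Poisson kernel with parameter $T+\re z$, and therefore
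$$
\E w^*=\big\langle\widetilde w(\tfrac12+T+z)\big\rangle
=\Big\langle\frac1\pi\int_{-\infty}^\infty w(y)\,\frac{T+\re z}{|T+z-iy|^2}\,dy\Big\rangle
\le\Big(1+O\Big(\frac1T\Big)\Big)\E w.
$$
Here we used that $w>0$ and $|T+z-iy|\ge(1-1/T)|T-iy|$; recall also that $\E w\ll L$.

Taking means in \eqref{3.3} and applying the Cauchy--Schwarz inequality, we find that
$$
\frac a\pi\,\Prob(A)\le\|R\|\,\Prob(A)^{1/2}+O(L/T).
$$
Consequently $\Prob(A)\ll\|R\|^2/a^2+L/(aT)\ll(\log a)/a^2$, since $a\le L$ and $L^2\le T$.
\end{proof}

\section{Proof of Proposition \ref{Prop3}}

\noindent
Put $v=\frac12\log L$, $X=T^{1/\log L}$ and $S(t)=\sum_{p\le X}p^{-1/2}\cos(t\log p)$. By \eqref{1.1} and \eqref{3.1},
$$
\frac1T\int_T^{2T}|\re\cP(\tfrac12+it)-S(t)|^2\,dt\ll1+\sum_{X<p\le T}\frac1p\ll\log\log L=o(v).
$$
By the method of moments, it is therefore enough to show that each moment of $S/\sqrt v$ on $[T,2T]$ tends to the
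corresponding moment of a standard Gaussian.

We compare $S$ with $Y=\sum_{p\le X}p^{-1/2}\cos\theta_p$, where the $\theta_p$ are independent and uniform in $[0,2\pi]$.
For fixed $k$, expand $S(t)^k$ as a linear combination of terms $(m/n)^{it}$ with $m,n\le X^k$. The coefficients are positive,
with sum at most $X^k$. By unique factorization, the terms with $m=n$ add up to the $k$-th moment of $Y$. If $m\ne n$ then
$|\log(m/n)|\ge X^{-k}$, so the mean of $(m/n)^{it}$ over $[T,2T]$ is $O(X^k/T)$. Thus the $k$-th moments of $S$ and $Y$ differ by
$O(X^{2k}/T)=o(1)$.

Finally $\sum_{p\le X}1/p\sim2v$, so uniformly for $z$ in the unit disc the expected value of $e^{zY/\sqrt v}$ is
$$
\prod_{p\le X}\Big(1+\frac{z^2}{4pv}+O\Big(\frac1{p^2v^2}\Big)\Big)=e^{z^2/2}+o(1).
$$
By Cauchy's formula the Taylor coefficients converge as well. So the moments of $Y/\sqrt v$ tend to the Gaussian moments, as required.

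\section{Discussion}

\noindent
Proposition \ref{Prop3} is classical, and some form of it appears both in Selberg's proof and in \cite{RS}.
The difficulty lies in comparing $\log|\zeta(\frac12+it)|$ with a sum over primes. Selberg did this with an explicit formula
and a zero density estimate near the critical line, and Bombieri and Hejhal \cite{BH} also rely on such an estimate.
The bound \eqref{1.2} is itself not new, since it follows from the work of Selberg and Tsang \cite{Tsang}; what is new is its proof.

Radziwi\l\l\ and Soundararajan \cite{RS} make the comparison in four stages. They move off the critical line using the Hadamard
product and a count of zeros. They build a mollifier from two ranges of primes, and show that it is usually close to the exponential of a
prime sum. They prove an asymptotic formula for $\int_T^{2T}(h/k)^{it}|\zeta(\sigma+it)|^2dt$. They then use this formula to evaluate the
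mollified second moment. None of these stages occurs here. We never expand $e^{-\cP(s)}$ into a Dirichlet polynomial, so its length is of no concern,
and the only mean square needed in Sections 2 and 3 is \eqref{3.1}. The argument is also independent of any zero-free region, and in particular of the
Riemann hypothesis, a formal verification of which is reported in \cite{Ji}.

The closest ancestor of our method is Heath-Brown's work \cite{HB} on fractional moments. For an integer $q$, he compares $\zeta(s)$ with the
$q$-th power of a partial sum of the Dirichlet series for $\zeta(s)^{1/q}$. By means of Gabriel's convexity theorems he plays the decay of the difference
to the right of the critical line against the growth allowed by the functional equation. Laurin\v cikas \cite{Laur} proved Theorem \ref{mainthm} by using
that work to study very small moments of $|\zeta(\frac12+it)|$. As $q\to\infty$ the $q$-th power of the partial sum up to $T$ tends to
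$e^{\cP(s)}$, and Lemmas \ref{lemma2} and \ref{lemma3} may be seen as logarithmic versions of Heath-Brown's two inequalities. The simplification comes
from working with $\max(u,a)$ in place of a moment, and from leaving the lower tail to Proposition \ref{Prop1}.

Some of the other devices also have precedents. Proposition \ref{Prop1} is essentially the positivity in Littlewood's lemma \cite[\S9.9]{Tit}. The factor $B(s)$ and the
Poisson integral of $\log|\zeta|$ on the critical line are used by Balazard, Saias and Yor \cite{BSY}. The step \eqref{3.3} resembles Garsia's
proof \cite{Garsia} of the maximal ergodic theorem. Recently Hagen and Heap \cite{HH}, in extending Theorem \ref{mainthm} to the range $V=o(\sqrt{\log\log T})$,
have used subharmonicity to return to the critical line, in combination with the mollifier of \cite{RS}.

We close with the limits of the method. We have not treated $\arg\zeta(\frac12+it)$ or the higher moments of $\log|\zeta(\frac12+it)|$, both of which Selberg's
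approach handles. Also, for an $L$-function of degree $d$ the cost in Lemma \ref{lemma3} is multiplied by $d$, while \eqref{3.1} confines $\cP(s)$ to length about $T$.
For $d=2$ the cost exactly cancels the gain, so the proof does not extend as it stands to degree two, where the method of \cite{RS} still applies.

\begin{thebibliography}{99}

\bibitem{BSY}
M.~Balazard, E.~Saias and M.~Yor.
Notes sur la fonction $\zeta$ de Riemann, 2.
{\em Adv. Math.}, 143:284--287, 1999.

\bibitem{BH}
E.~Bombieri and D.~A. Hejhal.
On the distribution of zeros of linear combinations of Euler products.
{\em Duke Math. J.}, 80(3):821--862, 1995.

\bibitem{Garsia}
A.~M. Garsia.
A simple proof of E.~Hopf's maximal ergodic theorem.
{\em J. Math. Mech.}, 14:381--382, 1965.

\bibitem{HH}
M.~V. Hagen and W.~Heap.
Asymptotics in Selberg's central limit theorem.
Preprint, arXiv:2612.30998, 2026.

\bibitem{HB}
D.~R. Heath-Brown.
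Fractional moments of the Riemann zeta-function.
{\em J. London Math. Soc. (2)}, 24(1):65--78, 1981.

\bibitem{Ji}
X.~Ji.
Two central limit theorems for the Riemann $\zeta$ function.
Preprint, arXiv:2612.11409, 2026.

\bibitem{Laur}
A.~Laurin\v cikas.
A limit theorem for the Riemann zeta-function on the critical line. II.
{\em Litovsk. Mat. Sb.}, 27(3):489--500, 1987.

\bibitem{RS}
M.~Radziwi\l\l\ and K.~Soundararajan.
Selberg's central limit theorem for $\log|\zeta(1/2+it)|$.
{\em Enseign. Math.}, 63(1--2):1--19, 2017. arXiv:1509.06827.

\bibitem{Selberg1}
A.~Selberg.
Contributions to the theory of the Riemann zeta-function.
{\em Arch. Math. Naturvid.}, 48(5):89--155, 1946.

\bibitem{Selberg2}
A.~Selberg.
Old and new conjectures and results about a class of Dirichlet series.
In {\em Proceedings of the Amalfi Conference on Analytic Number Theory (Maiori, 1989)}, pages 367--385. Univ. Salerno, 1992.

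\bibitem{Tit}
E.~C. Titchmarsh.
{\em The theory of the Riemann zeta-function}.
Second edition, revised by D.~R. Heath-Brown. Oxford University Press, 1986.

\bibitem{Tsang}
K.-M. Tsang.
{\em The distribution of the values of the Riemann zeta-function}.
PhD thesis, Princeton University, 1984.

\end{thebibliography}

\end{document}
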